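\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Res}{Res}

\title[A missing minimal polynomial over quadratic integer rings]{A missing minimal polynomial for Hermitian matrices over quadratic integer rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11C08, 15B36. Secondary 11C20, 15B33}

\begin{document}

\begin{abstract}
Greaves proved that, over any quadratic integer ring, the least degree of a totally-real separable monic integer polynomial that is not the minimal polynomial of a Hermitian matrix is $5$ or $6$.
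The lower bound is due to Estes and Guralnick, and the upper bound came from a computer-assisted classification of small-span matrices.
We give a short proof of the upper bound that can be checked by hand.
A matrix annihilated by the minimal polynomial of $2\cos(2\pi/21)$ would yield a resultant between $-9$ and $0$, and reduction modulo $2$, $3$, and $7$ excludes all these values.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\subsection{Introduction}

Let $\mathfrak T$ denote the set of monic polynomials in $\Z[x]$, of positive degree, whose zeros are real and distinct.
Given a subring $R$ of $\C$, we say that $f \in \mathfrak T$ is \textbf{missing} over $R$ if no Hermitian matrix with entries in $R$, of any size, has minimal polynomial $f$.
Following Greaves~\cite{Greaves}, we write $\mathfrak d(R)$ for the least degree of a polynomial that is missing over $R$.
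This article concerns the case where $R$ is the ring of integers $\mathcal O_K$ of a quadratic number field $K$.

Estes and Guralnick~\cite{EG} proved that every $f \in \mathfrak T$ of degree at most $4$ is the minimal polynomial of an integer symmetric matrix.
Such a matrix is Hermitian over every $R$, so
\begin{equation}\label{eq:EG}
	\mathfrak d(R) \geqslant 5.
\end{equation}
They conjectured that no polynomial is missing over $\Z$.
Dobrowolski~\cite{Dob} refuted this by means of a lower bound for the discriminant.
McKee~\cite{McKee} then classified the integer symmetric matrices of small span, that is, those whose eigenvalues lie in an interval of length less than $4$.
This revealed three missing sextics, among them
\[
	p(x) = x^6 - x^5 - 6x^4 + 6x^3 + 8x^2 - 8x + 1.
\]
Greaves~\cite{Greaves} carried the classification over to quadratic integer rings, using computer searches and the classifications of cyclotomic matrices over those rings, and concluded that $p$ is missing over all of them.

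Later, McKee and Yatsyna found further missing polynomials over $\Z$ from a trace bound~\cite{MY14}, and went on to find one in every degree at least $6$~\cite{MY16}.
The quintic case is open, although Elgamal~\cite{Elgamal} has recently shown that only finitely many irreducible quintics are missing, up to translation.
The work closest to ours is that of Yatsyna~\cite[Theorem 2]{Yat}.
He proved, for an infinite family of polynomials that includes $p$, that no monic integer polynomial interlaces them.
His proof passes to the codifferent and then appeals to a theorem on the minima of ideal lattices in cyclotomic fields.

Here we show that $p$ is missing over every $\mathcal O_K$ without using a classification, a computer, or the theory of lattices.
In Section~\ref{sec:2} we pass from a Hermitian $\mathcal O_K$-matrix to an interlacing polynomial with coefficients in $\Z$.
In Section~\ref{sec:3} we give an elementary proof of Yatsyna's result for $p$.
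The idea of bounding the resultant of an interlacing pair by the arithmetic--geometric mean inequality is Dobrowolski's~\cite[Lemma 1]{Dob}, and we use it in the form given in~\cite[Proposition 19]{Yat}.
That bound alone does not exclude $p$, whose discriminant exceeds $6^6$.
What we add is a set of three congruences that closes the gap, and a convexity argument that handles all real quadratic fields at once.
The outcome is a new proof of the following theorem, in which the lower bound is taken from \eqref{eq:EG}, just as it is in~\cite{Greaves}.

\begin{theorem}[Greaves]\label{thm:main}
	For every quadratic number field $K$, the polynomial $p$ is missing over $\mathcal O_K$, and $\mathfrak d(\mathcal O_K) \in \{5,6\}$.
\end{theorem}

\subsection{Interlacers and resultants}

Let $f \in \mathfrak T$ have zeros $\theta_1, \dots, \theta_d$.
By an \textbf{interlacer} of $f$ we mean a polynomial of the form
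\begin{equation}\label{eq:interlacer}
	q(x) = \sum_{j=1}^d w_j \frac{f(x)}{x-\theta_j},
	\qquad \text{where } w_j \geqslant 0 \text{ and } \sum_{j=1}^d w_j = 1.
\end{equation}
The interlacers of $f$ are real and monic of degree $d-1$, and they form a convex set.
Substituting $x = \theta_j$ in \eqref{eq:interlacer} gives
\begin{equation}\label{eq:value}
	q(\theta_j) = w_j f'(\theta_j).
\end{equation}

For monic polynomials $f$ and $q$ over a field, the \textbf{resultant} $\Res(f,q)$ is the product of the values of $q$ at the zeros of $f$, counted with multiplicity.
It is multiplicative in $f$, and it vanishes exactly when $f$ and $q$ have a nonconstant common factor.
It is also an integer polynomial in the coefficients of $f$ and $q$.
So for monic $f,q \in \Z[x]$ it is an integer, and it can be computed modulo a prime by first reducing $f$ and $q$.

\section{Integer interlacers from Hermitian matrices}
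\label{sec:2}

In this section we remove both the field $K$ and the size of the matrix from the problem.

\begin{lemma}\label{lem:descent}
	Let $K$ be a quadratic number field, let $f \in \mathfrak T$, and suppose that $f(A) = 0$ for some Hermitian $\mathcal O_K$-matrix $A$.
	Then $f$ has an interlacer in $\Z[x]$.
\end{lemma}

\begin{proof}
	Put $h(x,y) = (f(x)-f(y))/(x-y) \in \Z[x,y]$, and let $q_A(x) \in \mathcal O_K[x]$ be the $(1,1)$-entry of $h(x,A)$.
	Let $E_j$ be the orthogonal projection onto $\ker(A-\theta_j I)$.
	Every eigenvalue of $A$ is one of the zeros $\theta_j$ of $f$, so the spectral theorem gives
	\[
		h(x,A) = \sum_j \frac{f(x)}{x-\theta_j}\, E_j
		\qquad \text{and} \qquad
		\sum_j E_j = I.
	\]
	The $(1,1)$-entries of the $E_j$ are nonnegative and sum to $1$.
	Hence $q_A$ is an interlacer of $f$.
	If $K$ is imaginary, then the coefficients of $q_A$ lie in $\mathcal O_K \cap \R = \Z$, as required.

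	Now let $K = \Q(\sqrt m)$ with $m > 1$ squarefree, and let $\sigma$ be its nontrivial automorphism.
	Then $\mathcal O_K = \Z + \Z\tau$, where $\tau$ is $\sqrt m$ or $(1+\sqrt m)/2$, and in either case $\sigma(\tau) < 0 < \tau$.
	Write $q_A = q + \tau r$ with $q, r \in \Z[x]$.
	The matrix $\sigma(A)$ is also real symmetric and annihilated by $f$, so $q_{\sigma(A)} = q + \sigma(\tau) r$ is another interlacer of $f$.
	The polynomial $q$ lies on the segment joining these two interlacers, and is therefore an interlacer itself.
\end{proof}

\section{A missing sextic polynomial}
\label{sec:3}

It remains to show that $p$ has no interlacer in $\Z[x]$.
We need the discriminant of $p$.
Its value is well known, but we include a derivation for completeness.

\begin{lemma}\label{lem:disc}
	The polynomial $p$ has six distinct real zeros $\theta_1, \dots, \theta_6$, and
	\[
		\prod_{j=1}^6 p'(\theta_j) = -3^3 \cdot 7^5 = -453789.
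	\]
\end{lemma}

\begin{proof}
	Expanding shows that $z^6 p(z+1/z)$ is the cyclotomic polynomial
	\[
		\Phi_{21}(z) = \frac{(z^{21}-1)(z-1)}{(z^7-1)(z^3-1)}.
	\]
	Thus the zeros of $p$ are the six real numbers $\zeta + 1/\zeta$, each arising from two of the twelve primitive $21$st roots of unity $\zeta$.
	Differentiating at $z = \zeta$ gives
	\[
		\abs{p'(\zeta+1/\zeta)} = \frac{21}{\abs{\zeta+1}\,\abs{\zeta^7-1}\,\abs{\zeta^3-1}}.
	\]
	Taken over all $\zeta$, the products of the three factors in the denominator are $\Phi_{21}(-1) = 1$, $\Phi_3(1)^6 = 3^6$, and $\Phi_7(1)^2 = 7^2$.
	Hence $\prod_j p'(\theta_j)^2 = 3^6 \cdot 7^{10}$.
	Since $p'$ alternates in sign at consecutive zeros of $p$, exactly three of the $p'(\theta_j)$ are negative.
\end{proof}

\begin{proposition}\label{pro:none}
	The polynomial $p$ has no interlacer in $\Z[x]$.
\end{proposition}

\begin{proof}
	Suppose that $q \in \Z[x]$ is an interlacer of $p$, with weights $w_1,\dots,w_6$.
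	By \eqref{eq:value} and Lemma~\ref{lem:disc}, the integer $N = \Res(p,q)$ equals $-453789\, w_1 \cdots w_6$.
	The arithmetic--geometric mean inequality gives $0 \leqslant w_1 \cdots w_6 \leqslant 6^{-6} = 1/46656$, and so
	\[
		-9 \leqslant N \leqslant 0.
	\]
	On the other hand, we have
	\begin{alignat*}{2}
		p(x) &\equiv (x+1)^6 && \pmod 7, \\
		p(x) &\equiv (x^3+x^2+x-1)^2 && \pmod 3, \\
		p(x) &\equiv x^6+x^5+1 && \pmod 2.
	\end{alignat*}
	By the first congruence, $N \equiv q(-1)^6 \equiv 0$ or $1 \pmod 7$, which leaves $N \in \{0,-6,-7\}$.
	By the second, $N$ is a square modulo $3$, so $N \neq -7$.
	Thus $N$ is even, which means that $p$ and $q$ have a nonconstant common factor modulo $2$.
	This is impossible, since $q$ is monic of degree $5$ and $x^6+x^5+1$ is irreducible modulo $2$.
	(Its remainders on division by $x$, $x+1$, $x^2+x+1$, $x^3+x+1$, and $x^3+x^2+1$ are $1$, $1$, $x+1$, $x+1$, and $x^2$.)
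\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	By Lemma~\ref{lem:disc} we have $p \in \mathfrak T$.
	By Lemma~\ref{lem:descent} and Proposition~\ref{pro:none}, no Hermitian $\mathcal O_K$-matrix is annihilated by $p$.
	So $p$ is missing over $\mathcal O_K$, and $\mathfrak d(\mathcal O_K) \leqslant 6$.
	Together with \eqref{eq:EG}, this gives $\mathfrak d(\mathcal O_K) \in \{5,6\}$.
\end{proof}

We close by noting that the argument does not require $p$ to be irreducible over $K$.
It therefore needs no separate treatment of $K = \Q(\sqrt{21})$, over which $p$ factorises because
\[
	4p(x) = (2x^3-x^2-x-5)^2 - 21(x^2-x-1)^2.
\]

\end{document}
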